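\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\susp}{\mathrm s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\title{\bfseries Half-Shuffle Products in Rack Cohomology\\ and the Type of a Quandle}
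\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every quandle of finite type $t$, we compare the rack space with a James reduced product over $\Z[1/t]$ and identify the rack half-product with the half-shuffle. This was known for finite connected quandles at primes not dividing the order of a point stabilizer. The new range is optimal: whenever a prime $p$ divides $t$, some finite connected quandle of type $t$ has a mod-$p$ rack cohomology ring with no Hopf algebra structure. For every finite rack and every field, we characterize freeness of the Zinbiel algebra by equality in a bound for Poincar\'e series. Away from the type, we also obtain a word basis for quandle cohomology and the orders of the cup powers of all even-degree Inoue--Kabaya classes.
\end{abstract}
\begin{quote}\small
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 57K12. Secondary 55P35, 20J06.\par
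\noindent\textbf{Keywords.} rack cohomology, quandle type, Zinbiel algebra, James construction, Inoue--Kabaya map.
\end{quote}

\section{Introduction}

We investigate when rack cohomology, with its half-product, is an algebra of words. Is it a free Zinbiel algebra for every finite quandle and every field?

Let $X$ be a rack with right translations $S_y\colon x\mapsto x*y$, and let $G=\Inn(X)$ be the group they generate. Its type is the least $t\ge1$ such that all $S_y^t$ are the identity. If $X$ is a finite connected quandle and $H\subset G$ is the stabilizer of $x_0$, then $t$ is the order of the element $S_{x_0}$ of $H$. So $t$ divides $|H|$, and it can be far smaller. For the transpositions of $n\ge3$ symbols, $t=2$ and $|H|=2(n-2)!$.

The cup product on the rack space $BX$ of Fenn, Rourke, and Sanderson \cite{FRS} was studied by Clauwens \cite{Cl}. It is the symmetrization of a half-product $\prec$, which makes $H^{>0}(BX)$ a graded Zinbiel algebra \cite{Co,CFLM}. Etingof and Gra\~na computed the cohomology of a finite rack when $|G|$ is invertible \cite{EG}. The closest earlier results are due to Nosaka. Suppose that $X$ is a finite connected quandle and that $k$ is a field of characteristic $p\nmid|H|$. He showed that $H^*(BX;k)$ is a shuffle algebra \cite[Proposition 5.9]{No2}. He then compared $BX$ with a James reduced product and proved that $\prec$ becomes the half-shuffle, so that $H^{>0}(BX;k)$ is a free Zinbiel algebra \cite[Proposition 5.1, Theorem 6.4]{No1}.

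We prove these statements assuming only that $t$ is invertible. For any rack of finite type, an explicit chain homotopy equivalence over $\Z[1/t]$ carries the rack complex to a tensor algebra, and words correspond to iterated half-products (Theorem~\ref{thm:chain}). The idea is to average over one right translation at a time instead of over a stabilizer. For any quandle of finite type, finite or not and connected or not, there is also a comparison with a James reduced product through continuous maps (Theorem~\ref{thm:james}). For instance, all involutory quandles are covered at all odd primes. The type was previously known to control the classifying map of $BX$ \cite{No3}.

The chain equivalence has two further consequences. It gives a word basis for the Zinbiel algebra of quandle cohomology (Theorem~\ref{thm:quandle}), which is left undetermined in \cite[Corollary 7.2]{No1}. It also shows that Inoue--Kabaya (IK) classes are words of length one. This yields the orders of their cup powers and Pontryagin--Thomas values in every even degree (Theorem~\ref{thm:powers} and Corollary~\ref{cor:powers}). The formulas of \cite[Theorem 8.5, Corollary 8.6]{No1} require $p\nmid|H|$ and a vanishing hypothesis on the homology in lower degrees.

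The answer to the opening question is negative. For every prime $p$ and every multiple $t$ of $p$, we construct a finite connected quandle of type $t$ whose mod-$p$ cohomology ring is not a Hopf algebra (Theorem~\ref{thm:counter}). Hence
\begin{quote}
\emph{$H^{>0}(BX;k)$ is a free Zinbiel algebra for all finite connected quandles $X$ of type $t$ if and only if $t$ is invertible in $k$.}
\end{quote}
For an individual finite rack and an arbitrary field, we bound the Poincar\'e series of $BX$ in terms of the $kG$-module $k[X]$ alone, and show that equality is equivalent to freeness (Theorem~\ref{thm:criterion}). This parallels Serre's inequality and the Golod property for local rings \cite{Go}. Section~\ref{sec:alex} applies the criterion to Alexander quandles on finite $\F_p$-vector spaces. In that family, freeness in characteristic $p$ holds exactly when $p\nmid t$ (Theorem~\ref{thm:alex}).

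\section{Chain complexes and the half-product}

This section sets up rack complexes with coefficients and restates freeness of the Zinbiel algebra as freeness of a module.

\subsection{Rack complexes with coefficients}
A rack is a nonempty set $X$ with a right self-distributive operation whose right translations are bijective. It is a quandle if $x*x=x$ for all $x$, and it is connected if $G=\Inn(X)$ acts transitively. Groups act on the right. We write $\eta(x)=S_x$, so that $\eta(x^g)=g^{-1}\eta(x)g$.

Fix a commutative ring $R$. Let $\cA$ be the differential graded bialgebra with $R$-basis $gE_{x_1}\cdots E_{x_n}$ ($g\in G$, $x_i\in X$) in degree $n$, where
\[
 E_xg=gE_{x^g},\qquad dE_x=\eta(x)-1,\qquad
 \Delta g=g\otimes g,\qquad \Delta E_x=E_x\otimes\eta(x)+1\otimes E_x
\]
\cite[Theorem 1]{CFLM}, \cite[Proposition 6.1]{No1}. A \emph{$G$-complex} is a nonnegatively graded chain complex $W$ of right $RG$-modules, and a module is a $G$-complex in degree zero. Put
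\[
 C(W)=W\otimes_{RG}\cA=\bigoplus_{n\ge0}W\otimes R[X]^{\otimes n},\qquad C=C(R).
\]
This is again a $G$-complex, with the diagonal action. The functor $W\mapsto C(W)$ is exact. Filtering by $n$ shows that it preserves quasi-isomorphisms and vanishing of homology below a given degree. For a $G$-set $S$, the complex $C(R[S])$ is the cellular complex of the cubical space $B(S;X)$ with cubes $S\times X^n$. The rack space is $BX=B(*;X)$, the shadow space is $NX=B(X;X)$, and $\pi\colon NX\to BX$ is the covering map.

For a module $W$, put $\Lambda W=W\otimes R[X]$. There are natural $G$-maps
\[
 \tau\colon\Lambda W\to\Lambda W,\quad \tau(w\otimes x)=(w\otimes x)\eta(x),\qquad
 b\colon\Lambda W\to W,\quad b(w\otimes x)=w\eta(x)-w.
\]
The map $b$ factors through $\tau-1$. Since $\eta(x*x)=\eta(x)$, we have $\tau^j(w\otimes x)=(w\otimes x)\eta(x)^j$. In this notation,
\begin{equation}\label{eq:boundary}
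 C_n(W)=\Lambda^nW,\qquad \partial=\sum_{i=1}^n(-1)^{i-1}\Lambda^{n-i}\bigl(b_{\Lambda^{i-1}W}\bigr).
\end{equation}

\begin{lemma}[Three homotopies]\label{lem:homotopies}
\textup{(a)} The group $G$ acts trivially on $H_*C(W)$. \textup{(b)} Its left action on $H_*(\cA)$ is trivial. \textup{(c)} For a module $W$, the map $\tau$ induces the identity on $H_*C(\Lambda W)$.
\end{lemma}
\begin{proof}
Parts (a) and (b) are standard \cite[Proposition 3]{CFLM}. The homotopies for $\eta(x)$ are $c\mapsto(-1)^{|c|}cE_x$ and $a\mapsto E_xa$. For (c), the map $w\otimes x\mapsto(w\otimes x)\otimes E_x$ is $G$-equivariant. Hence $\sigma((w\otimes x)\otimes a)=(w\otimes x)\otimes E_xa$ is well defined on $C(\Lambda W)$. The Leibniz rule gives $\partial\sigma+\sigma\partial=C(\tau)-1$.
\end{proof}

\subsection{The half-product and freeness}
The coproduct of $\cA$ induces a natural coassociative chain map $\Delta_W\colon C(W)\to C(W)\otimes C$. For a module $W$ it is
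\begin{equation}\label{eq:coaction}
 \Delta_W(w;x_1,\dots,x_n)=\sum_{J\subset\{1,\dots,n\}}\pm\,(w;(x_i)_{i\notin J})\otimes(x'_j)_{j\in J}.
\end{equation}
The sign is that of the unshuffle, and $x'_j$ is obtained from $x_j$ by applying successively the $\eta(x_i)$ with $i>j$ and $i\notin J$. We use $\delta f=f\partial$ and evaluate tensor products of cochains without signs, as in \cite[\S6.1]{No1}. The dual of $\Delta_R$ is the cup product.

Let $\susp$ be suspension, with $d\susp=-\susp d$. Writing $(x_1,\dots,x_n)=\susp(x_1;x_2,\dots,x_n)$ identifies $C_{>0}$ with $\susp C(R[X])$. The half-product $a\prec c$, for $|a|>0$, is dual to
\[
 \Delta_\prec=(\susp\otimes1)\Delta_{R[X]}\susp^{-1}\colon C_{>0}\to C_{>0}\otimes C.
\]
In particular $a\prec1=a$. If $a^\flat\in H^{n-1}(NX)$ denotes the shift of $a\in H^n(BX)$, then
\begin{equation}\label{eq:flat}
 (a\prec c)^\flat=a^\flat\smile\pi^*c.
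\end{equation}
For classes of positive degree one has \cite[Theorem 28]{CFLM}
\[
 (a\prec c)\prec c'=a\prec(c\smile c'),\qquad c\smile c'=c\prec c'+(-1)^{|c||c'|}c'\prec c.
\]
So $H^{>0}(BX)$ is a graded Zinbiel algebra and a right $H^*(BX)$-module. The free graded Zinbiel algebra on a graded vector space has as a basis the words
\[
 v_1v_2\cdots v_m=v_1\prec(v_2\prec(\cdots\prec v_m)),\qquad m\ge1,
\]
in a homogeneous basis \cite[Proposition 1.8]{Lo}. Its product is the \emph{half-shuffle}, the signed sum of those shuffles of two words that keep the initial letter of the first word in front.

\begin{lemma}[Freeness as a module]\label{lem:free}
Let $k$ be a field, and put $A=H^*(BX;k)$ and $Z=A^{>0}$. Then $Z$ is a free graded Zinbiel algebra if and only if it is a free graded right $A$-module under $\prec$. This property passes from $X$ to any retract of $X$.
\end{lemma}
\begin{proof}
The map $V\otimes A\to Z$, $v\otimes a\mapsto v\prec a$, is bijective for a graded subspace $V$ exactly when the words in a basis of $V$ form a basis of $Z$. This follows from $A=k\oplus Z$ by induction on the degree. The module $Z$ is free exactly when $\Tor_1^A(Z,k)=0$, and this group is a functor of $X$.
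\end{proof}

\section{The half-shuffle after inverting the type}\label{sec:chain}

Throughout this section, $X$ is a rack of finite type $t$ and $t$ is invertible in $R$. We split the rack complex according to a weight, which turns out to be word length.

\subsection{The weight decomposition}
Since $\tau^t=1$, the idempotent $t^{-1}(1+\tau+\dots+\tau^{t-1})$ gives a natural decomposition $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is its image and $\Lambda_1$ its kernel. Both functors are exact. On $\Lambda_0$ we have $\tau=1$ and $b=0$. Therefore
\begin{equation}\label{eq:weights}
 \Lambda^nW=\bigoplus_{\epsilon\in\{0,1\}^n}\Lambda_{\epsilon_n}\cdots\Lambda_{\epsilon_1}W.
\end{equation}
By naturality, the $i$th term of \eqref{eq:boundary} maps the summand indexed by $\epsilon$ to the summand with $\epsilon_i$ deleted. It vanishes if $\epsilon_i=0$. So the differential preserves the number of zeros in $\epsilon$, which we call the weight. The part of weight zero,
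\[
 D(W)=\bigoplus_{n\ge0}\Lambda_1^nW,
\]
is a natural direct summand of the $G$-complex $C(W)$ and contains $W$. Let $\pr_W\colon C(W)\to D(W)$ be the projection. We extend these constructions to $G$-complexes by totalization.

\begin{lemma}\label{lem:D}
Let $W$ be a module.
\begin{enumerate}
\item[\textup{(a)}] The group $G$ acts trivially on $H_*D(W)$.
\item[\textup{(b)}] The maps $C(W)\to C(D(W))$ and $D(W)\to D(D(W))$ induced by $W\subset D(W)$ are quasi-isomorphisms.
\item[\textup{(c)}] If $G$ acts trivially on $W$, the projection $D(W)\to W$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:homotopies}(a). For any module $W'$, Lemma~\ref{lem:homotopies}(c) shows that the averaging idempotent acts as the identity on $H_*C(\Lambda W')$. Hence $C(\Lambda_1W')$ and its summand $D(\Lambda_1W')$ are acyclic. Every term of the complex $D(W)/W$ has the form $\Lambda_1W'$, which proves (b). In (c), the map $b$ vanishes on $\Lambda W$, so $D(W)=W\oplus\susp D(\Lambda_1W)$ as a complex. The second summand is acyclic.
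\end{proof}

\begin{proposition}[Separation of the coefficients]\label{prop:theta}
For every module $W$, the map
\[
 \theta_W=(\pr_W\otimes1)\Delta_W\colon C(W)\longrightarrow D(W)\otimes C
\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The map $\theta$ is natural for $G$-complexes. Its source and target are exact functors that preserve quasi-isomorphisms and vanishing of homology below a given degree. Suppose first that $W$ is a module with trivial action. The composite of $\theta_W$ with $D(W)\otimes C\to W\otimes C=C(W)$ is the identity, so Lemma~\ref{lem:D}(c) gives the claim. By truncation and the five lemma, $\theta$ is then a quasi-isomorphism for every $G$-complex whose homology has trivial action. For a general module $W$, this applies to $D(W)$ by Lemma~\ref{lem:D}(a). Lemma~\ref{lem:D}(b) and naturality transfer the conclusion to $W$.
\end{proof}

Put $U=\susp D(R[X])$, a complex of projective $R$-modules in positive degrees. It is a direct summand of $C_{>0}$, with projection $\pr$. For a commutative $R$-algebra $B$, composition with $\pr$ makes $H^*(U;B)$ a direct summand of $H^{>0}(BX;B)$. We call its elements \emph{letters}. Let $T(U)=R\oplus(U\otimes T(U))$ be the tensor algebra. Define $\cT\colon C\to T(U)$ by induction on the degree:
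\[
 \cT=1\ \text{ on }C_0,\qquad \cT=(\pr\otimes\cT)\Delta_\prec\ \text{ on }C_{>0}.
\]

\begin{theorem}[Rack cohomology as an algebra of words]\label{thm:chain}
Let $X$ be a rack whose type is finite and invertible in $R$. Then $\cT$ is a chain homotopy equivalence. For $B$-valued cocycles $u_1,\dots,u_m$ on $U$,
\begin{equation}\label{eq:words}
 \cT^*(u_1\otimes\cdots\otimes u_m)=u_1\prec(u_2\prec(\cdots\prec u_m)).
\end{equation}
If $X$ is finite and $R=k$ is a field, then $H^{>0}(BX;k)$ is the free graded Zinbiel algebra on $H^*(U;k)$.
\end{theorem}
\begin{proof}
By induction on the degree, $\cT$ is a chain map. On $C_{>0}$ it is the composite
\[
 \susp C(R[X])\xrightarrow{\ \susp\theta\ }U\otimes C\xrightarrow{\ 1\otimes\cT\ }U\otimes T(U).
\]
By Proposition~\ref{prop:theta}, $\Cone(\cT)$ is therefore quasi-isomorphic to $U\otimes\Cone(\cT)$. If the former has no homology below degree $n$, the latter has none below degree $n+1$. Thus $\Cone(\cT)$ is acyclic. As $C$ and $T(U)$ are bounded-below complexes of projective modules, $\cT$ is a chain homotopy equivalence. Formula \eqref{eq:words} follows from the recursion by induction on $m$. For the last assertion, the K\"unneth formula and \eqref{eq:words} show that the words in a basis of $H^*(U;k)$ form a basis of $H^{>0}(BX;k)$.
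\end{proof}

\subsection{A word basis for quandle cohomology}
Let $X$ be a quandle, and let $I\subset R[X]$ be the kernel of the augmentation. The subcomplex $C^D\subset C$ spanned by tuples with two equal adjacent entries has the complement $C^N$ spanned by $1$ and the elements $(x_1-x_2)\otimes\cdots\otimes(x_{n-1}-x_n)\otimes x_n$ \cite[Proposition 30]{CFLM}. Equivalently,
\[
 C_0^N=R,\qquad C_n^N=I^{\otimes(n-1)}\otimes R[X]\quad(n\ge1).
\]
The classes that restrict to zero on $C^N$ form a Zinbiel ideal $H_D^{>0}$. The quotient by this ideal is the Zinbiel algebra $H_Q^{>0}$ of quandle cohomology \cite[Theorem 34]{CFLM}. Let $e$ be the class of the constant $1$-cocycle with value $1$. It is a letter because $U_1=C_1$.

\begin{theorem}[The quandle quotient]\label{thm:quandle}
Let $X$ be a finite quandle whose type is invertible in a field $k$. Choose a homogeneous basis of $H^*(U;k)$ containing $e$. Then $H_D^{>0}(X;k)$ is spanned by the words containing $e$ in a position other than the last. The remaining words form a basis of $H_Q^{>0}(X;k)$, and their product is the half-shuffle with the former words omitted.
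\end{theorem}
\begin{proof}
Take $R=k$. The subspaces $C^N(W)=W\otimes C^N$ and $W\otimes C^D$ are subcomplexes of $C(W)$ by \eqref{eq:boundary} and $x*x=x$. So $C^N(W)$ is a natural direct summand of $C(W)$. In \eqref{eq:coaction}, once the labels outside $J$ are fixed, the labels in $J$ are moved by elements of $G$. These preserve $I$, so $\Delta_WC^N(W)\subset C(W)\otimes C^N$. The proof of Proposition~\ref{prop:theta} now shows that $\theta_W\colon C^N(W)\to D(W)\otimes C^N$ is a quasi-isomorphism.

Put $\bar U=\susp D(I)$ and $T^N=k\oplus\bigoplus_{m\ge0}\bar U^{\otimes m}\otimes U$. Since $D(k)=k$ for a quandle, $U/\bar U=\susp k$. There are exact sequences
\[
 0\to\susp C^N(I)\to C^N_{>0}\to\susp k\to0,\qquad
 0\to\bar U\otimes T^N\to T^N_{>0}\to\susp k\to0.
\]
On $\susp C^N(I)$ we have $\cT=(1\otimes\cT)\,\susp\theta_I$. By induction, $\cT$ restricts to a map $\cT^N\colon C^N\to T^N$, and it induces the identity on the quotients $\susp k$. Hence $\Cone(\cT^N)$ is quasi-isomorphic to $\bar U\otimes\Cone(\cT^N)$, and it is acyclic as before.

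Thus restriction to $C^N$ corresponds to restriction from $T(U)$ to $T^N$. Since $e\ne0$, we have $H^*(\bar U;k)=H^*(U;k)/ke$. The K\"unneth formula gives the asserted kernel.
\end{proof}

If $P_U(z)$ is the Poincar\'e series of $U$, the rack and quandle cohomology have Poincar\'e series $1/(1-P_U)$ and $(1+z)/(1+z-P_U)$. So, in this range, the Betti numbers of quandle cohomology determine both Zinbiel algebras. This answers the second question in the introduction of \cite{CFLM} within this class of quandles. The additive dependence holds in general by Przytycki and Putyra \cite{PP}.

\section{Comparison with the James reduced product}

We now realize the half-shuffle theorem by continuous maps. The method is to place $X$ in a simplicial quandle in which the right translations can be deformed to the identity. For the homotopy theory of racks and related simplicial groups, see \cite{LS,Mo} and \cite[Theorem 2.1]{No2}. Let $X$ be any quandle of finite type $t$, and take homology over $R=\Z[1/t]$. We use the same letter for a simplicial object and its realization.

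For a simplicial quandle $Y$, form $BY$ and $NY$ in each simplicial degree and realize. The map $\mu\colon S^1\times NY\to BY$ of \cite[Theorem 5.14]{FRS} uses the region label as the label of a new first coordinate. It is natural and induces the degree shift in each simplicial degree. Hence $c\mapsto\mu_*([S^1]\times c)$ is a natural isomorphism $H_n(NY)\cong H_{n+1}(BY)$ for $n\ge0$. Dually we obtain $a\mapsto a^\flat$, and \eqref{eq:flat} defines a half-product that is natural in $Y$.

Let $C_t=\langle c\rangle$ be cyclic of order $t$. Let $K$ be the contractible simplicial abelian group with $K_n=C_t^{\,n+1}$, containing $C_t$ diagonally. Choose representatives $x_i$ of the $G$-orbits of $X$, with stabilizers $H_i$. The element $h_i=\eta(x_i)$ is central in $H_i$. Put
\[
 \cH_i=(H_i\times K)/\langle(h_i,c^{-1})\rangle .
\]
Let $\cG$ be the simplicial group obtained, in each degree, by amalgamating $G$ with all the $\cH_i$ along the subgroups $H_i$. It is connected, since the conjugates of the $h_i$ generate $\cG_0=G$ and $K$ is connected.

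In degree $n$ we have $\cH_{i,n}\cong H_i\times C_t^{\,n}$, so $BH_i\to B\cH_{i,n}$ is a homology isomorphism. The Mayer--Vietoris sequence of the amalgam \cite[Theorem 1B.11]{Ha} gives the same for $BG\to B\cG_n$. Realizing, we obtain homology isomorphisms
\begin{equation}\label{eq:groups}
 BH_i\to B\cH_i,\qquad BG\to B\cG.
\end{equation}

Put $F=\coprod_i\cH_i\backslash\cG$ and $Y=F\times K$, with $\cG$ acting on the first factor. For $z\in K$, let $z_i$ be its image in $\cH_i$, which is central. Define
\[
 \eta(\cH_ig,z)=g^{-1}z_ig,\qquad y*y'=y^{\eta(y')}.
\]
This makes $Y$ a simplicial quandle. The map $x_i^g\mapsto(\cH_ig,c)$ embeds $X$ in $Y$. The map $f\mapsto(f,1)$ embeds $F$, with the trivial operation $f*f'=f$.

\begin{lemma}\label{lem:beta}
The induced map $\beta\colon BX\to BY$ is an $R$-homology isomorphism.
\end{lemma}
\begin{proof}
After the cubes are triangulated, all bundles below come from free actions of simplicial groups. The space $\cG/G$ is the homotopy fiber of $BG\to B\cG$. Its reduced homology vanishes by \eqref{eq:groups} and the Serre spectral sequence, because $B\cG$ is simply connected.

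Put $M=B(G;X)$ and $M'=\cG\times_GM$. The bundle $M\to M'\to\cG/G$ has constant coefficient system by Lemma~\ref{lem:homotopies}(b). So $M\to M'$ is a homology isomorphism. Now compare the fibrations
\[
 M\to H_i\backslash M\to BH_i,\qquad M'\to\cH_i\backslash M'\to B\cH_i.
\]
Both coefficient systems are constant, the second because $\cG$ is connected. By \eqref{eq:groups}, the map of total spaces is a homology isomorphism. The union of these maps over $i$ is $NX\to B(F;X)$. Moreover $NY=B(F;Y)\times K$ with $K$ contractible. Consequently
\[
 H_{j+1}(BY,BX)\cong H_j(NY,NX)\cong H_j\bigl(B(F;Y),B(F;X)\bigr)\qquad(j\ge0).
\]
The bundle $B(F;Y)\to BY$ has fiber $F$ and connected structure group $\cG$, and its restriction to $BX$ is $B(F;X)$. Suppose that $H_j(BY,BX)=0$ for $j\le n$, which holds for $n=0$. The relative Serre spectral sequence shows that the group on the right vanishes for $j\le n$. Then $H_{n+1}(BY,BX)=0$, and induction completes the proof.
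\end{proof}

For a trivial quandle the two faces in each direction agree, so $BF$ is the James reduced product $J=J(\Sigma F_+)$; compare \cite[Theorem 5.12]{FRS}. Over a field, $H_*(J)$ is the tensor algebra on the primitive classes $\susp y$, $y\in H_*(F)$ \cite{Ja}. The half-shuffle $\prec_J$ on $H^{>0}(J)$ is dual to the map sending $v_1\cdots v_m$ to the signed sum of its separations into two subwords with $v_1$ on the left.

\begin{theorem}[The James model away from the type]\label{thm:james}
For every quandle $X$ of finite type $t$, there are continuous maps
\[
 BX\xrightarrow{\ \beta\ }BY\xleftarrow{\ \alpha\ }J(\Sigma F_+)
\]
such that $\beta$ is a $\Z[1/t]$-homology equivalence and $\alpha$ is a homotopy equivalence. For coefficients in $\Z[1/t]$-modules, the isomorphism $\alpha^*(\beta^*)^{-1}$ commutes with cup products and with cohomology operations. Over every field in which $t$ is invertible, it carries $\prec$ to $\prec_J$.
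\end{theorem}
\begin{proof}
Let $\alpha$ be induced by $F\to Y$, which is a homotopy equivalence since $K$ is contractible. The space $BY$ is built by attaching the spaces $Y^n\times[0,1]^n$ along $Y^n\times\partial[0,1]^n$, and likewise for $BF$. The gluing lemma shows that $\alpha$ is a homotopy equivalence. Lemma~\ref{lem:beta} gives the statement on $\beta$.

Both maps come from homomorphisms of simplicial quandles, so they preserve $\prec$. It remains to compute $\prec$ on $BF=J$. Here $NF=F\times J$, the map $\pi$ is the projection, and $\mu$ multiplies a word on the left by a letter. For $y\in H_*(F)$ and a word $w$ with $\Delta w=\sum w'\otimes w''$, formula \eqref{eq:flat} gives
\[
 \langle a\prec c,(\susp y)w\rangle=\langle a^\flat\smile\pi^*c,\,y\times w\rangle
 =\sum\langle a,(\susp y)w'\rangle\,\langle c,w''\rangle .
\]
Since the letters are primitive, $\Delta w$ is the signed sum of all separations of $w$. The right side is therefore the half-shuffle.
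\end{proof}

\section{Cup powers of Inoue--Kabaya classes}

This section shows that IK classes are letters and determines the orders of the powers of every letter of even degree.

Let $X$ be a connected quandle, and let $A_X$ be the realization of the simplicial set $X^{\bullet+1}/G$. The IK map $\Phi_B\colon H^n(A_X;B)\to H_Q^n(X;B)$ is induced by a chain map $\varphi$ from $C$ to the chains of $A_X$ \cite[\S3.2]{IK}. We use only the following fact \cite[\S3]{No1}: on $C_{n+1}=C_n(R[X])$, the map $\varphi$ factors through $\Psi_n=\prod_{i=1}^n(1-R_i)$, where the commuting operators $R_i$ are
\[
 R_i(r;x_1,\dots,x_n)=(r*x_i;\,x_1*x_i,\dots,x_{i-1}*x_i,\,x_i,\dots,x_n).
\]
Quandle cohomology is a subring and a direct summand of rack cohomology \cite{LN,CFLM}, and we regard it as such.

\begin{lemma}\label{lem:IK}
If the type of $X$ is invertible in $R$, every positive-degree class in the image of $\Phi_B$ is a letter.
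\end{lemma}
\begin{proof}
For a quandle, $R_i=\Lambda^{n-i}(\tau_{\Lambda^{i-1}R[X]})$. It is the identity on every summand of \eqref{eq:weights} with $\epsilon_i=0$. So $\Psi_n$ vanishes in positive weight, and $\varphi=\varphi\circ\pr$.
\end{proof}

Write $\nu_p$ for the $p$-adic valuation and $\ord$ for additive order. Reduction modulo $p^\infty$ means no reduction.

\begin{theorem}[Orders of cup powers]\label{thm:powers}
Let $X$ be a finite rack of type prime to $p$, and put $R=\Z_{(p)}$. Let $x\in H^n(BX;R)$ be a letter of even degree, for example an IK class of a connected quandle. For $s\ge1$, let $p^{o_s}$ be the order of $x\bmod p^s$. Then, for $m\ge1$ and $1\le r\le\infty$,
\begin{equation}\label{eq:orders}
 \log_p\ord(x^m\bmod p^r)=\max\Bigl\{0,\ \sup_{1\le s\le r,\ s<\infty}\bigl(s-m(s-o_s)\bigr)-\nu_p(m!)\Bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
In even degree, $x^m=m!\,\gamma_m(x)$, where $\gamma_m(x)=x\prec(x\prec(\cdots\prec x))$ has $m$ factors \cite[Proposition 7.1]{No1}.

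For the lower bound, fix $s\le r$ and represent $x$ by a cocycle $u$ on $U$. As $\Z/p^s$ is self-injective, $H^n(U;\Z/p^s)=\Hom(H_n(U;\Z/p^s),\Z/p^s)$. So some cycle $c$ of $U/p^s$ has $u(c)=p^{s-o_s}$. The cocycle $m!\,u^{\otimes m}$ takes the value $m!\,p^{m(s-o_s)}$ in $\Z/p^s$ on the cycle $c^{\otimes m}$. By Theorem~\ref{thm:chain}, the order of $x^m\bmod p^s$ is at least the order of this value. The same bound then holds modulo $p^r$.

For the upper bound, decompose $H^n(BX;R)$ into cyclic summands. Choose generators $y_i$, of orders $p^{e_i}\le\infty$, such that $x=\sum p^{b_i}y_i$, with zero terms omitted. The kernel of reduction modulo $p^s$ is $p^sH^n(BX;R)$, so $o_s\ge\min(s,e_i)-b_i$ for all $i$. By multilinearity, $x^m$ is a sum of terms
\[
 m!\,p^{\,b_{i_1}+\dots+b_{i_m}}\;y_{i_1}\prec(y_{i_2}\prec(\cdots\prec y_{i_m})).
\]
In such a term, choose $i\in\{i_1,\dots,i_m\}$ with $b_i$ least, and put $s=\min(e_i,r)$. If $s=\infty$, the supremum in \eqref{eq:orders} is infinite and there is nothing to prove. Otherwise $p^s$ kills the iterated half-product modulo $p^r$. The order of the term then has logarithm at most $\max\{0,s-mb_i-\nu_p(m!)\}$. Since $b_i\ge s-o_s$, this is at most the right side of \eqref{eq:orders}.
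\end{proof}

The Pontryagin--Thomas operation $C_{p,r}$, from degree $n$ with $\Z/p^r$ coefficients to degree $np$ with $\Z/p^{r+1}$ coefficients, satisfies $C_{p,r}(x\bmod p^r)=x^p\bmod p^{r+1}$ \cite[(1.3)]{BT}. So \eqref{eq:orders} also gives the orders of its values on the reductions of $x$.

\begin{corollary}[Generators of cyclic summands]\label{cor:powers}
Let $X$ be a finite connected quandle of type prime to $p$. Suppose that an IK class $x$ of even degree $n>0$ generates a cyclic direct summand of order $p^d$, $d\ge1$, in $H_Q^n(X;\Z_{(p)})$. Then
\[
 \ord(x^m)=p^{\max(d-\nu_p(m!),0)},\qquad \ord C_{p,r}(x\bmod p^r)=p^{\min(r,d-1)}.
\]
\end{corollary}
\begin{proof}
Here $o_s=\min(s,d)$, so the supremum in \eqref{eq:orders} is $\min(r,d)$.
\end{proof}

\section{Primes dividing the type}

We first show that the hypothesis on the type cannot be removed. We then give a criterion for freeness that needs no hypothesis on the characteristic.

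\subsection{Counterexamples of every type}
For a group $\Gamma$ with an automorphism $\phi$, let $Q(\Gamma,\phi)$ be the quandle on $\Gamma$ with $x*y=\phi(xy^{-1})y$. Its right translations are the conjugates of $\phi$ in $\Gamma\rtimes\langle\phi\rangle$. Hence its type is the order of $\phi$, and it is connected if these conjugates generate the semidirect product. The next proof uses the twisted cocycle of an Alexander extension, in the sense of Carter, Elhamdadi, and Saito \cite{CES}.

\begin{theorem}[Failure at every prime dividing the type]\label{thm:counter}
Let $p$ be a prime dividing $t$, and let $k$ be a field of characteristic $p$. There is a finite connected quandle $X$ of type $t$ such that neither $H^*(BX;k)$ nor $H_Q^*(X;k)$, with the cup product, admits a graded Hopf algebra structure. In particular, $H^{>0}(BX;k)$ is not a free Zinbiel algebra, and $BX$ does not have the cohomology ring of a James reduced product over $k$.
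\end{theorem}
\begin{proof}
Choose a prime $\ell\ge5$ with $\ell\equiv1\pmod p$. The group $S=\mathrm{SL}_p(\F_\ell)$ is perfect and has center of order $p$. Let $\phi$ be the cyclic shift of $\Gamma=S^t$. Modulo the normal closure of $\phi$, the $t\ge2$ commuting factors become equal, hence abelian, hence trivial. So $Q(\Gamma,\phi)$ is connected.

The center of $\Gamma$ is the module $Z=\F_p[T]/(T^t-1)$, where $T$ acts as $\phi$. For $j=0,1,2$, put $X_j=Q(\Gamma/(T-1)^jZ,\phi)$. These are connected, being quotients of $Q(\Gamma,\phi)$. Take $X=X_0$, which has type $t$.

Since $p\mid t$, the polynomial $(T-1)^2$ divides $T^t-1$. Thus $Z/(T-1)^2Z=\F_p[\epsilon]/(\epsilon^2)$ with $T=1+\epsilon$. A set-theoretic section identifies $X_2$ with $X\times\F_p[\epsilon]/(\epsilon^2)$, with operation
\[
 (x,a)*(y,a')=\bigl(x*y,\ Ta+(1-T)a'+\psi(x,y)\bigr)
\]
for some function $\psi=\psi_0+\epsilon\psi_1$ with $\psi(x,x)=0$. Self-distributivity gives
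\[
 T\psi(x,y)+\psi(x*y,z)=T\psi(x,z)+(1-T)\psi(y,z)+\psi(x*z,y*z).
\]
Comparing coefficients of $1$ and $\epsilon$, we obtain $\delta\psi_0=0$ and
\[
 \delta\psi_1(x,y,z)=\psi_0(x,y)-\psi_0(x,z)+\psi_0(y,z)=(\psi_0\smile e)(x,y,z).
\]
So the quandle class $w=[\psi_0]$ satisfies $w\smile e=0$.

The quandle $X_1$ is $X\times\F_p$ with $(x,a)*(y,a')=(x*y,a+\psi_0(x,y))$. If $\psi_0=\delta f$, then $a+f(x)$ is a nonconstant function on $X_1$ invariant under right translations. This contradicts connectedness, so $w\ne0$.

Let $A$ be either of the two cohomology rings. Then $A^1=ke$, and $e^2=0$ by \eqref{eq:coaction}. In a graded Hopf algebra structure, $e$ would be primitive and $\Delta w=w\otimes1+\kappa\,e\otimes e+1\otimes w$ for some $\kappa\in k$. The component of $\Delta(we)$ in $A^2\otimes A^1$ would be $w\otimes e\ne0$, contradicting $we=0$. The last assertions follow because shuffle algebras, and cohomology rings of connected $H$-spaces of finite type, are Hopf algebras.
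\end{proof}

\subsection{A criterion over every field}
Let $X$ be a finite rack and $R=k$ any field. Call a finite-dimensional $kG$-module \emph{unipotent} if all its composition factors are trivial. We adapt Benson's squeezed resolutions \cite{Be}. A \emph{squeezed complex} for $X$ is a complex
\[
 L=(\cdots\to L_2\to L_1\to L_0=k[X])
\]
of finite-dimensional $kG$-modules with unipotent homology, in which each $L_n$ with $n\ge1$ is projective and has no trivial quotient.

To construct one, take the smallest submodule of the cycles in $L_n$ that has unipotent quotient, and let $L_{n+1}$ be its projective cover. For $n\ge1$, the functor $\Hom_G(L_n,-)$ is exact and kills unipotent modules. The usual comparison argument therefore shows that $L$ is unique up to chain homotopy. Put
\[
 f_X(z)=\sum_n\dim H_n(L)\,z^n,\qquad P_X(z)=\sum_n\dim H^n(BX;k)\,z^n.
\]
The series $f_X$ depends only on the $kG$-module $k[X]$, and not on $\eta$.

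\begin{theorem}[Freeness and maximal growth]\label{thm:criterion}
For every finite rack $X$ and every field $k$, coefficientwise,
\[
 P_X(z)\le\frac1{1-zf_X(z)}.
\]
Equality holds if and only if $H^{>0}(BX;k)$ is a free graded Zinbiel algebra. In that case $G$ acts trivially on $H_*(L)$.
\end{theorem}
\begin{proof}
Put $A=H^*(BX;k)$. For a $G$-complex $W$, let $\mathbb H(W)$ be the cohomology of the dual of $C(W)$. It is a right $A$-module via $\Delta_W$. The inclusion $W\subset C(W)$ induces a natural $G$-map $\rho\colon\mathbb H(W)\to H^*(W)$, which kills $\mathbb H(W)A^{>0}$.

For $n\ge1$, the module $L_n$ is a sum of modules $\iota kG$, where $\iota$ is an idempotent of augmentation zero. The complex $C(\iota kG)=\iota\cA$ is acyclic by Lemma~\ref{lem:homotopies}(b). Hence $M=\mathbb H(L)$ equals $\mathbb H(k[X])$, the shift of the module $A^{>0}$. In particular, its Poincar\'e series satisfies $P_X=1+zP_M$.

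Run through composition series of $H_0(L),H_1(L),\dots$, each from the top. This gives a tower of quotient complexes $L^{(i)}$ of $L$, with $L^{(0)}=0$. Each is obtained by dividing by some $L_{>n}$ and by a module between the boundaries and the cycles in degree $n$. The kernel of $L^{(i)}\to L^{(i-1)}$ has homology $k$ in a single degree $n_i$, and $\sum z^{n_i}=f_X$. Put $M_i=\mathbb H(L^{(i)})$, so that $M_i\to M$ is bijective in any given degree for large $i$. There are long exact sequences of $A$-modules
\[
 \cdots\to M_{i-1}\to M_i\to A_i\xrightarrow{\ \delta_i\ }M_{i-1}\to\cdots,
\]
where $A_i$ is free on one generator of degree $n_i$ and $\delta_i$ has degree one. Counting dimensions gives $P_M=f_XP_X-E$, where $E$ has nonnegative coefficients and vanishes exactly when all $\delta_i$ do. Therefore
\[
 P_X=\frac{1-zE}{1-zf_X}.
\]
This proves the inequality, with equality exactly when all $\delta_i=0$. In that case $M$ is a free module.

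Conversely, suppose that $M$ is free and that $\delta_j=0$ for $j<i$. Then $M_{i-1}$ is free on elements $g_j\in M_j$, $j<i$, lifting the generators of the $A_j$. The class $\rho(g_j)$ lies in $H^*(L^{(j)})\subset H^*(L)$ but not in $H^*(L^{(j-1)})$. So the $\rho(g_j)$ are linearly independent, and the images of the $g_j$ in $M$ are linearly independent modulo $MA^{>0}$. As $M$ is free over the connected graded algebra $A$, these images belong to an $A$-basis of $M$. Hence $M_{i-1}\to M$ is injective, which forces $\delta_i=0$. Lemma~\ref{lem:free} now gives the equivalence.

When all $\delta_i$ vanish, the $\rho(g_j)$ form a basis of $H^*(L)$, so $\rho$ is surjective. The last assertion follows from Lemma~\ref{lem:homotopies}(a).
\end{proof}

If $t$ is invertible in $k$, Theorems~\ref{thm:chain} and~\ref{thm:criterion} show that $zf_X$ is the Poincar\'e series of the letters. An individual quandle can also have free cohomology when $p\mid t$.

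\begin{example}
For the dihedral quandle of order $3$ and $k=\F_2$, the module $k[X]$ is the sum of $k$ and a nontrivial simple projective module. So $f_X=1$. The one-element quandle is a retract, which gives $P_X\ge1/(1-z)$. Thus $H^{>0}(BX;\F_2)$ is free although $t=2$.
\end{example}

\section{Application to Alexander quandles}\label{sec:alex}

For Alexander quandles on vector spaces, the criterion gives a complete classification. Let $V$ be a finite $\F_p$-vector space and let $T\in\mathrm{GL}(V)$. The quandle $X=V$ with $x*y=Tx+(1-T)y$ has type equal to the order of $T$.

\begin{theorem}[Freeness for Alexander quandles]\label{thm:alex}
For a field $k$ of characteristic $p$, the Zinbiel algebra $H^{>0}(BX;k)$ is free if and only if the order of $T$ is prime to $p$, that is, if and only if $T$ is semisimple.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{thm:chain}. Suppose that the algebra is free and that $T$ is not semisimple. Each primary component of the $\F_p[T]$-module $V$ is a retract of $X$. By Lemma~\ref{lem:free}, we may assume that $V$ is primary. Then $V=\F_q^d$ and $T=\lambda u$, where $\lambda\in\F_q^\times$ generates $\F_q$ over $\F_p$ and $u\in\mathrm{GL}_d(\F_q)$ is a nontrivial unipotent element. In particular $d\ge2$.

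If $\lambda=1$, then $G$ is a nontrivial $p$-group and $L=k[X]$ is a squeezed complex. The action on its homology is nontrivial, contradicting Theorem~\ref{thm:criterion}. So $\lambda\ne1$ and $q\ge3$. Then $1-T$ is invertible, and
\[
 \Gamma=V\rtimes\langle\lambda\rangle\ \subset\ G=V\rtimes\langle T\rangle\ \subset\ \widehat G=V\rtimes\mathrm{GL}_d(\F_q).
\]
The subgroup $\Gamma$ is normal in $\widehat G$, and $G/\Gamma$ is a $p$-group.

Construct $L$ as before, but with $k\widehat G$-modules and with unipotence tested on $\Gamma$. For $n\ge1$, the module $L_n$ is then projective over $\widehat G$ and has zero $\Gamma$-coinvariants. The homology of $L$ is unipotent for $\Gamma$, and hence for $G$. So $L$ restricts to a squeezed complex for $X$. By Theorem~\ref{thm:criterion}, $G$ acts trivially on $H_*(L)$. In particular $H_0(L)=k[X]_G=k$.

The normal closure of $u$ in $\mathrm{GL}_d(\F_q)$ contains $\mathrm{SL}_d(\F_q)$. This holds for every noncentral element unless $(d,q)=(2,3)$, and in that case $u$ is a transvection. Thus $\mathrm{SL}_d(\F_q)$ acts trivially on $H_*(L)$. Choose $g\in\mathrm{SL}_2(\F_q)\subset\mathrm{SL}_d(\F_q)$ of order $q+1$. It is not scalar, and its order is prime to $p$.

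The modules $L_n$ with $n\ge1$ have no $\Gamma$-homology. By Shapiro's lemma, the $g$-equivariant hyperhomology spectral sequence is
\[
 E^2_{a,b}=H_a(\Gamma;k)\otimes H_b(L)\ \Longrightarrow\ H_{a+b}(\Gamma;k[X])=H_{a+b}(\langle\lambda\rangle;k).
\]
The abutment vanishes in positive degrees. So for $a>0$, the space $H_a(\Gamma;k)=E^2_{a,0}$ has a finite filtration whose quotients are subquotients of the $E^2_{a-j,j-1}$ with $j\ge2$. Since $g$ acts semisimply, induction on $a$ shows that $g$ acts trivially on $H_*(\Gamma;k)$.

On the other hand, $H^*(\Gamma;\F_p)=H^*(V;\F_p)^{\langle\lambda\rangle}$ contains the $\langle\lambda\rangle$-invariants of the symmetric algebra on $\Hom(V,\F_p)$. Its generators have degree one if $p=2$, and they are the Bocksteins of degree-one classes if $p$ is odd. By Galois theory applied to the field of fractions, a linear automorphism fixing all these invariants lies in $\langle\lambda\rangle$. This is impossible for the nonscalar element $g$.
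\end{proof}

For example, the connected quandle $\F_3[T]/(T+1)^2$, of order $9$ and type $6$, has mod-$3$ rack cohomology that is not a free Zinbiel algebra.

\end{document}
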